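# The range of the Calderón map: synthesis of boundary data with resonant droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which operators are Neumann-to-Dirichlet maps of an acoustic medium at a fixed frequency? In dimension $d\ge3$ the data have more variables than the medium, so one expects many compatibility conditions. We study this range problem by inserting small resonant droplets with a designed inner profile, and we prove the following.

1. One droplet adds any prescribed real symmetric rank-one operator to the data, up to an arbitrarily small error.
2. For smooth media, reciprocity is the only condition on finitely many measurements. The closure of the range consists of all compact real symmetric perturbations of the background map.
3. For lossless media in $L^p$, $p<d/2$, with data defined by vanishing absorption, the range is described exactly by reciprocity and a support condition. This description fails for $p=d/2$.

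## 1. Introduction and statement of the results

### 1.1. General introduction

Let $\Omega\subset\mathbb R^d$, $d\ge3$, be a smooth bounded connected domain, and fix a frequency $\omega>0$. A medium with constant mass density and index of refraction $n$ is described by $q:=\omega^2n^2$. A source $f\in H^{-1/2}(\partial\Omega)$ produces the pressure $u^f$ solving
$$
(\Delta+q)u^f=0\ \text{ in }\Omega,\qquad \partial_\nu u^f=f\ \text{ on }\partial\Omega. \tag{1.1}
$$
We call $q$ *regular* if it is smooth and positive on $\overline\Omega$ and (1.1) is uniquely solvable. The Neumann-to-Dirichlet (NtD) map $\Lambda_qf:=u^f|_{\partial\Omega}$ is then real and symmetric. The symmetry is the law of reciprocity.

The injectivity of $q\mapsto\Lambda_q$ was proved in [20] and extended to $L^{d/2}$ by Lavine and Nachman [17]; see also [5, 10] and the survey [22]. Recent work on uniqueness for rough coefficients includes [4, 6, 11].

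Much less is known about the *range* of this map. Henkin and Novikov [13] characterized scattering data implicitly, through $\bar\partial$-equations. For planar conductivities and networks there are sign conditions [8, 14], and for radial potentials there is a partial characterization [9].

The results closest to ours concern synthesis. Camar-Eddine and Seppecher [3] found the closure of the set of diffusion energies, which is constrained by the maximum principle. Milton and Seppecher [16] determined the response matrices of discrete networks at one frequency. Ramm [19] approximated any radiation pattern for *one* incident direction, allowing complex potentials. Chesnel, Heleine and Nazarov [7] used thin resonators to cancel the scattering of an obstacle in a waveguide. To our knowledge, it was not known whether finitely many measurements of (1.1) obey any constraint besides reciprocity, nor what the closure of the range is.

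Our starting point is the idea of Ghandriche and Sini [12]. They inject droplets of radius $a$ and contrast $a^{-2}$, tuned near an eigenvalue of the Newtonian operator. The detuning controls the sign and the size of the scattering coefficient; compare [1] for point interactions. They use a mode with nonzero mean, which radiates as a monopole, and a periodic cluster of such droplets changes the data as a potential would.

We keep the scaling and the detuning, but use a mode whose low moments almost vanish. Its small residual moments can be prescribed freely, and the detuning amplifies them to any size. The droplet then acts as a rank-one perturbation of our choice. The fact that a small source can radiate almost any pattern is Runge approximation, known in antenna theory as superdirectivity. Here it is realized by a passive medium.

**Assumption 1.** The ball $D=B(0,R)$, of any size, satisfies $\overline D\subset\Omega$. The background $q_0$ is regular and equals $\omega^2$ in $D$. We write $\Lambda_0$ and $u_0^f$ for its NtD map and its solutions.

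**Notation.** Brackets are bilinear, and $(h\otimes k)F:=\langle F,k\rangle h$. Let $q\in L^1(\Omega)$ with $\operatorname{ess\,inf}q>0$, and let $0<\epsilon\le1$. For $F\in H^1(\Omega)^*$, define $u=G^\epsilon_qF\in\mathcal H_q:=H^1(\Omega)\cap L^2(q\,dx)$ by
$$
\int_\Omega\nabla u\cdot\nabla v-\frac1{1-i\epsilon}\int_\Omega q\,uv=\langle F,v\rangle,\qquad v\in\mathcal H_q. \tag{1.2}
$$
This models an absorbing bulk modulus. Taking real and imaginary parts with $v=\bar u$ shows that the Lax–Milgram theorem applies.

For regular $q$ the operator $G_q:=G_q^0$ also exists, and $G_q^\epsilon$ is norm continuous on $[0,1]$. We put $G_0:=G_{q_0}$. For a smooth open set $O\subset\Omega$ we regard $H^1(O)^*$ as a subspace of $H^1(\Omega)^*$. Then $\|\cdot\|_O$ and $\|\cdot\|_{O,\rm tr}$ denote the operator and trace norms from $H^1(O)^*$ to $H^1(O)$.

We use the classical unique continuation property of $\Delta+q$ for bounded $q$, both from open sets and from zero Cauchy data on $\partial\Omega$.

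### 1.2. The response of one droplet: Theorem 1.1

Let $A$ be a smooth connected open set with $\overline A\subset\Omega$, and put $O:=\Omega\setminus\overline A$. A real function $h$ is *admissible* for $(q,A)$ if, for some compact $Z\subset A$, it is a smooth solution of $(\Delta+q)h=0$ in $\overline\Omega\setminus Z$ with $\partial_\nu h=0$ on $\partial\Omega$.

**Theorem 1.1.** *Let $q$ be regular and equal to $\omega^2$ near $z\in A$, and let $h$ be admissible. Let $\sigma=\pm1$, $1\le p<d/2$ and $\delta>0$. Then there is $m\in C_c^\infty(A\cap B(z,\delta))$, with $m\ge0$ and $\|m\|_{L^p}\le\delta$, such that $q+m$ is regular and*
$$
\|G_{q+m}-G_q-\sigma\,h\otimes h\|_{O,\rm tr}\le\delta. \tag{1.3}
$$
*Moreover, for all $0\le\epsilon\le1$ and $F,F'\in H^1(O)^*$,*
$$
|\langle F',(G^\epsilon_{q+m}-G^\epsilon_q)F\rangle|\le5|\langle F,h\rangle|\,|\langle F',h\rangle|+\delta\|F\|\|F'\|. \tag{1.4}
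$$

A function admissible for $q$ remains admissible for $q+m$, after enlarging $Z$. Hence the theorem can be applied repeatedly, at distinct points, to realize finite sums $\sum\sigma_ih_i\otimes h_i$.

### 1.3. The range for smooth media: Theorem 1.2

Let $\mathcal K$ be the space of compact real symmetric operators from $H^{-1/2}(\partial\Omega)$ to $H^{1/2}(\partial\Omega)$. Fix $1\le p<d/2$ and $\delta>0$. Let $\mathcal M$ be the set of regular $q\ge q_0$ with $q-q_0\in C_c^\infty(D)$ and $\|q-q_0\|_{L^p}<\delta$.

**Theorem 1.2.**

1. *In the operator norm, the closure of $\{\Lambda_q:q\text{ regular}\}$ is $\Lambda_0+\mathcal K$. The subset $\{\Lambda_q:q\in\mathcal M\}$ is already dense in it.*
2. *Let $f_1,\dots,f_N\in H^{-1/2}(\partial\Omega)$ be real and linearly independent. For every real symmetric matrix $(a_{ij})$ there is $q\in\mathcal M$ with $\langle f_i,\Lambda_qf_j\rangle=a_{ij}$ for all $i,j$.*

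In particular, positive-index droplets placed *away* from a given object can make it look like any other object, to any accuracy, at one frequency.

There is a counterpart in scattering. Let $Y_{\ell k}$ be real orthonormal spherical harmonics, and put $H_\ell(r):=r^{1-d/2}H^{(1)}_{\ell+d/2-1}(\omega r)$. Outside the scatterer, waves have the form $\sum(\alpha_{\ell k}\overline{H_\ell}+\beta_{\ell k}H_\ell)Y_{\ell k}$. The scattering matrix $S_q:\alpha\mapsto\beta$ is unitary and symmetric, and $S_q-I$ is compact.

**Corollary 1.3.** *Every unitary symmetric $S$ with $S-I$ compact is a norm limit of matrices $S_q$ with $0\le q-\omega^2\in C_c^\infty(D)$.*

### 1.4. The exact range below the critical exponent: Theorem 1.4

Fix a small $r_0>0$, put $r_j:=2^{-j}r_0$, and set
$$
A_j:=\{\,\big||x|-R\big|<r_j\},\qquad O_j:=\Omega\setminus\overline{A_j},\qquad E_j:=\{x\in\Omega:|x|>R+r_j\}.
$$
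Consider $q\in L^1(\Omega)$ with $\operatorname{ess\,inf}q>0$ and $q=q_0$ outside $\overline D$. We call $q$ *lossless* if, as $\epsilon\downarrow0$, the operators $G_q^\epsilon$ converge to a real operator in every norm $\|\cdot\|_{O_j}$. We then put $\Lambda_qf:=\lim_{\epsilon\downarrow0}(G_q^\epsilon f)|_{\partial\Omega}$. For regular $q$ this is the usual NtD map.

**Theorem 1.4.** *For a bounded real operator $\Lambda:H^{-1/2}(\partial\Omega)\to H^{1/2}(\partial\Omega)$, the following are equivalent.*

(a) *$\Lambda=\Lambda_q$ for some lossless $q$.*

(b) *$\Lambda=\Lambda_q$ for some lossless $q\ge q_0$ that is smooth off $\partial D$ and belongs to $L^p(\Omega)$ for all $1\le p<d/2$.*

(c) *$\Lambda$ is symmetric, and for each $R'\in(R,R+r_0)$ there is $C$ such that, for all $f,g$,*
$$
|\langle g,(\Lambda-\Lambda_0)f\rangle|\le C\,\|u_0^f\|_{L^2(B(0,R'))}\,\|u_0^g\|_{L^2(B(0,R'))}. \tag{1.5}
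$$

Suppose that $\Omega$ is the unit ball and $q_0\equiv\omega^2$. Then (1.5) says that the entries of $\Lambda-\Lambda_0$ between harmonics of degrees $\ell$ and $\ell'$ are $O(R'^{\,\ell+\ell'})$ for every $R'>R$. It is thus a support condition of Paley–Wiener type.

The exponent $d/2$ is sharp.

**Proposition 1.5.** *Let $q_0\equiv\omega^2$. The operator defined by $\langle g,(\Lambda-\Lambda_0)f\rangle=u_0^f(0)u_0^g(0)$ satisfies (c). It is not the NtD map of any $q\in L^{d/2}(\Omega)$ for which (1.1) is well posed.*

**Remark 1.6.** The results have two limitations.

1. In (b), the limiting fields are classical solutions in $\Omega\setminus\partial D$, but we do not claim that their energy is finite near $\partial D$.
2. For bounded media we determine the closure of the range and all its finite sections. We do not determine the range itself.

Sections 2 and 3 deduce Theorems 1.2 and 1.4 from Theorem 1.1. That theorem, which carries the construction, is proved in Section 4. The auxiliary results are proved in Section 5.

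## 2. Proof of Theorem 1.2

Take a ball $A$ with $\overline A\subset D$, and put $O=\Omega\setminus\overline A$, which is connected. The elements of
$$
\mathcal U:=\{(G_0s)|_O:\ s\in C_c^\infty(A)\text{ real}\}
$$
are restrictions of admissible functions. If $f$ annihilates their traces, then $\int s\,u_0^f=0$ for all $s$. So $u_0^f$ vanishes in $A$, hence in $\Omega$, and $f=0$. The traces of $\mathcal U$ are therefore dense in the real space $H^{1/2}(\partial\Omega)$.

### 2.1. The closure

For regular $q$ we have
$$
\langle g,(\Lambda_q-\Lambda_0)f\rangle=\int_\Omega(q-q_0)\,u^fu_0^g. \tag{2.1}
$$
By Rellich's theorem, $\Lambda_q-\Lambda_0\in\mathcal K$.

Conversely, the spectral theorem and the density above show that each element of $\mathcal K$ is a norm limit of finite sums $\sum\sigma_ih_i\otimes h_i$, with $h_i$ traces of elements of $\mathcal U$. Repeated use of Theorem 1.1 proves part (1).

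### 2.2. Finitely many measurements

We first realize the matrix approximately. We then remove the error by the implicit function theorem, a device used in [2] to construct media invisible in finitely many directions.

Choose a ball $B'$ with closure in $D\setminus\overline A$. Add to $q_0$ a small function $0\le w_0\in C_c^\infty(D\setminus\overline A)$ that is a positive constant on $B'$. The new medium is regular. In this subsection $G_0$, $\Lambda_0$ and $\mathcal U$ refer to it.

By density, there are $e_1,\dots,e_N\in\mathcal U$ with $\langle f_i,e_j\rangle=\delta_{ij}$. The subspace $\mathcal U_0\subset\mathcal U$ annihilated by all the $f_i$ has infinite dimension, so it contains nonzero elements vanishing to arbitrarily high order at the center of $B'$. These orders are finite, by analyticity in $B'$ and unique continuation.

Choose $k_1,\dots,k_N\in\mathcal U_0$ with vanishing orders $\nu_{i+1}>2\nu_i$. The products $k_ik_j$, $i\le j$, have distinct vanishing orders, so they are linearly independent on $B'$. For $t\in\mathbb R$, define an operator from $H^1(O)^*$ to $H^1(O)$ by
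$$
\mathcal G_*:=G_0+\sum_{i,j}\big(a_{ij}-\langle f_i,\Lambda_0f_j\rangle\big)e_i\otimes e_j+t\sum_i(k_i\otimes e_i+e_i\otimes k_i).
$$
Then $\langle f_i,\mathcal G_*f_j\rangle=a_{ij}$, and $u_i:=\mathcal G_*f_i$ equals $tk_i$ plus a function independent of $t$.

Fix $t$ so large that the products $u_iu_j$, $i\le j$, are independent on $B'$. There is then a linear map $X\mapsto w_X\in C_c^\infty(B')$, defined on real symmetric matrices, with $\int w_Xu_iu_j=X_{ij}$. For real symmetric $\mathcal G$ near $\mathcal G_*$ and small $X$, put
$$
\Theta(\mathcal G,X)_{ij}:=\langle f_i,(I-\mathcal Gw_X)^{-1}\mathcal Gf_j\rangle.
$$
This is a smooth map into the symmetric matrices, with $\Theta(\mathcal G_*,0)=(a_{ij})$ and $\partial_X\Theta(\mathcal G_*,0)=\mathrm{Id}$. So for each such $\mathcal G$ close enough to $\mathcal G_*$ there is $X$ with $\Theta(\mathcal G,X)=(a_{ij})$, and $X\to0$ as $\mathcal G\to\mathcal G_*$.

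By Theorem 1.1 we can take $\mathcal G=G_q$, where $q$ is obtained by adding droplets of small $L^p$ norm in $A$. For small $X$ we have $w_0+w_X\ge0$.

The medium $q+w_X$ is regular. Indeed, a null solution satisfies $u=G_q(w_Xu)$, so it vanishes on $O$, and hence everywhere. The Lippmann–Schwinger equation shows that the measurement matrix of $q+w_X$ is $\Theta(G_q,X)$. This proves part (2). ∎

## 3. Proof of Theorem 1.4

Clearly (b) implies (a).

### 3.1. Necessity: (a) implies (c)

Symmetry passes to the limit from (1.2). Choose $\chi\in C_c^\infty(B(0,R'))$ equal to $1$ near $\overline D$. Put $v^f_\epsilon:=G^\epsilon_{q_0}f$ and $F^f_\epsilon:=-[\Delta,\chi]v^f_\epsilon$.

The function $(1-\chi)v^f_\epsilon$ vanishes near $\overline D$. It therefore solves (1.2) with source $f-F^f_\epsilon$ both for $q_0$ and for $q$. Hence $G_q^\epsilon-G^\epsilon_{q_0}$ annihilates $f-F^f_\epsilon$, and by symmetry
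$$
\langle g,(G_q^\epsilon-G^\epsilon_{q_0})f\rangle=\langle F^g_\epsilon,(G_q^\epsilon-G^\epsilon_{q_0})F^f_\epsilon\rangle.
$$
The sources $F^f_\epsilon$ are supported in a fixed $E_j$. Caccioppoli's inequality gives $\|F_\epsilon^f\|_{L^2}\le C\|v^f_\epsilon\|_{L^2(B(0,R'))}$. Letting $\epsilon\downarrow0$ proves (1.5).

### 3.2. Extension of the data into the domain

Assume (c). For each $R'$ there is a bounded real symmetric operator $T_{R'}$ on $L^2(B(0,R'))$ with
$$
\langle g,(\Lambda-\Lambda_0)f\rangle=\int_{B(0,R')}u_0^g\,T_{R'}u_0^f.
$$
On $H^1(E_j)^*$ define $K:=G_0T_{R'}G_0$, using any $R'<R+r_j$.

This does not depend on $R'$. Let $K'$ come from another radius. Then $(K-K')f$ is a solution in $E_j$ with zero Cauchy data on $\partial\Omega$, so it vanishes in $E_j$. By symmetry, $(K-K')F$ has zero Cauchy data for every $F\in H^1(E_j)^*$, so it vanishes in $E_j$ too.

By interior estimates, $F\mapsto G_0F$ is bounded from $H^1(E_j)^*$ to $C(\overline{B(0,R')})$. It is therefore Hilbert–Schmidt into $L^2(B(0,R'))$, and $\|K\|_{E_j,\rm tr}<\infty$.

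### 3.3. Successive layers of droplets

Choose $1\le p_j\uparrow d/2$. Starting from $q_0$, we construct regular media $q_j$ with $0\le q_{j+1}-q_j\in C_c^\infty(D\cap A_{j+1})$. Writing $\mathcal R_j:=K-(G_{q_j}-G_0)$, we require for $j\ge1$ that
$$
\|\mathcal R_j\|_{E_j,\rm tr}\le2^{-j},\qquad \|q_{j+1}-q_j\|_{L^{p_j}}\le2^{-j}, \tag{3.1}
$$
$$
\sup_{0\le\epsilon\le1}\|G^\epsilon_{q_{j+1}}-G^\epsilon_{q_j}\|_{O_j}\le11\cdot2^{-j}. \tag{3.2}
$$

Suppose that $q_j$ is given. With $w=q_j-q_0$ we have $G_{q_j}-G_0=G_0(w+wG_{q_j}w)G_0$. So on $H^1(E_{j+1})^*$ the residual $\mathcal R_j$ has the form $G_0TG_0$, with $T$ bounded on $L^2(B(0,R+r_{j+2}))$. It is symmetric and of trace class. Its range consists of solutions in $E_{j+2}$ with zero Neumann data on $\partial\Omega$.

Truncating its spectral decomposition gives a finite-rank symmetric operator $\mathcal F$, whose range lies in that of $\mathcal R_j$, with
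$$
\|\mathcal R_j-\mathcal F\|_{E_{j+1},\rm tr}\le2^{-j-2}.
$$
By unique continuation, the inner product of $H^1(E_j)$ is definite on the range of $\mathcal F$. Diagonalizing with respect to it gives $\mathcal F=\sum_i\sigma_ih_i\otimes h_i$, with the $h_i$ orthogonal in $H^1(E_j)$. For $j\ge1$ it follows that
$$
\sum_i\|h_i\|^2_{H^1(E_j)}=\|\mathcal F\|_{E_j,\rm tr}\le2\cdot2^{-j}. \tag{3.3}
$$

Set $h_i=0$ on $B(0,R-r_{j+2})$. Then each $h_i$ is admissible for $(q_j,A_{j+1})$. Apply Theorem 1.1 to these functions in turn. Use distinct points of $D\cap A_{j+1}$ outside the supports of all earlier droplets, and take the parameters $\delta$ with sum at most $2^{-j-2}$. Call the resulting medium $q_{j+1}$.

Then (1.3) gives $\|\mathcal R_{j+1}\|_{E_{j+1},\rm tr}\le2^{-j-1}$, and the $L^{p_j}$ bound holds. Finally, (1.4) and (3.3) give (3.2).

### 3.4. Passage to the limit

Let $q:=\lim q_j$, an increasing limit. It is smooth off $\partial D$. By (3.1) it lies in $L^p$ for all $1\le p<d/2$.

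Fix $\epsilon>0$ and $F$, and put $u_j:=G^\epsilon_{q_j}F$. By (1.2), $u_j$ is bounded in $H^1(\Omega)$ and $q_j^{1/2}u_j$ is bounded in $L^2$. Along a subsequence, $u_j\to u$ weakly in $H^1$ and almost everywhere. Hence $q_j^{1/2}u_j\to q^{1/2}u$ weakly in $L^2$.

For $v\in\mathcal H_q$ we have $q_j^{1/2}v\to q^{1/2}v$ strongly in $L^2$. So $u=G_q^\epsilon F$, and by uniqueness the whole sequence converges.

On $O_l$, $l\ge1$, we therefore have
$$
G^\epsilon_q=G^\epsilon_{q_l}+\sum_{j\ge l}\big(G^\epsilon_{q_{j+1}}-G^\epsilon_{q_j}\big).
$$
By (3.2) the series converges in $\|\cdot\|_{O_l}$, uniformly in $\epsilon\in[0,1]$. Each term is continuous at $\epsilon=0$. Thus $G_q^\epsilon$ converges to the real operator $\lim_jG_{q_j}$, and $q$ is lossless. By (3.1) this limit equals $G_0+K$ on $E_l$, so $\Lambda_q=\Lambda$. ∎

## 4. Proof of Theorem 1.1

In this section we translate $z$ to the origin and write $G:=G_q$. Let $\Phi$ be the decaying fundamental solution of $-\Delta$. Constants may depend on all the fixed data, but not on the droplet size $a$ or on $\epsilon$.

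For $F\in H^1(O)^*$, the function $GF$ solves the Helmholtz equation near $0$. Each of its derivatives there is bounded by $C\|F\|$. So a real functional $\ell(v)=\sum_{|\alpha|\le L}c_\alpha\partial^\alpha v(0)$ defines an element $h_\ell\in H^1(O)$ through $\langle F,h_\ell\rangle=\ell(GF)$.

**Lemma 4.1.** *Every admissible $h$ is a limit in $H^1(O)$ of functions $h_\ell$.*

*Proof.* See Subsection 5.1.

It therefore suffices to prove (1.3) and (1.4) with $h_\ell$ in place of $h$, for a fixed $\ell$ of order $L$. The next lemma provides the reference droplet.

**Lemma 4.2.** *There are a real $\mathsf s_0\in C_c^\infty(\mathbb R^d)$ with support $Q$, a ball $B_+$ with $\overline{B_+}\subset Q$, and a real $\varphi\in C_c^\infty(B_+)$ with the following properties. Put $\mathsf s:=\mathsf s_0-\Delta\varphi$ and $\Psi:=\Phi*\mathsf s$. Then:*

(i) *$\mathsf s_0$ annihilates the polynomials of degree at most $L+1$;*

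(ii) *$\Psi$ has no zero on $Q$, $\mathsf s\Psi\ge0$, and $\mathsf s>0$ on $\overline{B_+}$;*

(iii) *with $\mathsf m:=\mathsf s/\Psi$, the number $1$ is a simple eigenvalue of the weighted Newtonian operator $\mathsf Tw:=\mathsf m^{1/2}\,\Phi*(\mathsf m^{1/2}w)$ on $L^2(Q)$.*

*Proof.* See Subsection 5.2.

### 4.1. Design of the resonant mode

Choose real $\varphi_\alpha\in C_c^\infty(B_+)$ with $\int\varphi_\alpha y^\beta\,dy=\alpha!\,\delta_{\alpha\beta}$ for $|\alpha|,|\beta|\le L$. For small $a>0$, put
$$
\mathsf s_a:=\mathsf s_0-(\Delta+a^2\omega^2)\varphi+\sum_{|\alpha|\le L}c_\alpha a^{L+1-|\alpha|}\varphi_\alpha,\qquad s(x):=a^{-d}\mathsf s_a(x/a),\qquad\psi:=Gs.
$$
Then $\mathsf s_a\to\mathsf s$ uniformly, and $\mathsf s_a=\mathsf s$ outside $B_+$.

Let $v=GF$. The function $y\mapsto v(ay)$ is annihilated by $\Delta+a^2\omega^2$, so the term containing $\varphi$ contributes nothing to $\int sv$. Taylor's formula and (i) give
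$$
\langle F,\psi\rangle=\int\mathsf s_a(y)v(ay)\,dy=a^{L+1}\ell(v)+O(a^{L+2}\|F\|).
$$
Consequently,
$$
h_a:=a^{-L-1}\psi|_O\longrightarrow h_\ell\quad\text{in }H^1(O)\text{ as }a\to0. \tag{4.1}
$$

Near the origin, the kernel of $G$ is a Helmholtz fundamental solution plus a smooth function. Hence, for $y,y'\in Q$,
$$
a^{d-2}G(ay,ay')=\Phi(y-y')+O(a|y-y'|^{3-d}). \tag{4.2}
$$
It follows that $a^{d-2}\psi(ay)\to\Psi(y)$ uniformly on $Q$. By (ii), for small $a$ the function
$$
\mu:=s/\psi
$$
is smooth, nonnegative and supported in $aQ$. Moreover $a^2\mu(a\,\cdot)\to\mathsf m$ uniformly. In particular,
$$
\|\mu\|_{L^r}\le Ca^{d/r-2}\to0\quad(1\le r<d/2),\qquad J:=\int s\psi=a^{2-d}\Big(\int\mathsf s\Psi+o(1)\Big), \tag{4.3}
$$
where $\int\mathsf s\Psi>0$.

On $L^2(aQ)$ consider $T_\epsilon:=\mu^{1/2}G_q^\epsilon\mu^{1/2}$. Since $G(\mu\psi)=\psi$, the unit vector $e:=J^{-1/2}\mu^{1/2}\psi$ satisfies $T_0e=e$ exactly.

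By (4.2), the rescaled self-adjoint operator $T_0$ converges in norm to the compact operator $\mathsf T$. So (iii) gives $\gamma>0$ such that, for small $a$,
$$
\operatorname{dist}\big(1,\operatorname{spec}(T_0|_{e^\perp})\big)\ge2\gamma. \tag{4.4}
$$

### 4.2. Detuning and extraction of the dominant term

We choose
$$
\eta:=\sigma\,a^{2L+2}/J,\qquad m:=\mu/(1+\eta).
$$
Then $\eta\ne0$ and $\eta\to0$. By (4.3), the function $m$ has the required sign, support and $L^p$ norm for small $a$.

Put $M_\epsilon:=(1+\eta)(1-i\epsilon)-T_\epsilon$ and $b_\epsilon F:=\mu^{1/2}G_q^\epsilon F$. Whenever $M_\epsilon$ is invertible, the Lippmann–Schwinger equation gives
$$
\langle F',(G^\epsilon_{q+m}-G^\epsilon_q)F\rangle=\langle b_\epsilon F',M_\epsilon^{-1}b_\epsilon F\rangle. \tag{4.5}
$$
We have $M_0e=\eta e$. For $|\eta|<\gamma$, (4.4) shows that $M_0$ is invertible, with $\|M_0^{-1}|_{e^\perp}\|\le1/\gamma$. A null solution $u$ for $q+m$ satisfies $u=G(mu)$, so $M_0(\mu^{1/2}u)=0$ and $u=0$. Hence $q+m$ is regular.

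Write $b_0F=\beta(F)e+b^\perp F$ with $b^\perp F\perp e$. Then $\beta(F)=J^{-1/2}\langle F,\psi\rangle$, and our choice of $\eta$ gives
$$
\eta^{-1}\beta(F)\beta(F')=\sigma\langle F,h_a\rangle\langle F',h_a\rangle. \tag{4.6}
$$
Since $|GF(x)|\le C\|F\|$ on $aQ$, the Hilbert–Schmidt norm of $b_0$ is at most $C\|\mu\|_{L^1}^{1/2}$. From (4.5) we obtain
$$
\|G_{q+m}-G_q-\sigma h_a\otimes h_a\|_{O,\rm tr}\le\gamma^{-1}\|b^\perp\|_{HS}^2\le Ca^{d-2}.
$$
Together with (4.1), this proves (1.3).

### 4.3. The estimate with absorption

Taking $v=\bar u$ in (1.2) shows that $\operatorname{Im}T_\epsilon\ge0$. So $\operatorname{Im}M_\epsilon\le-(1+\eta)\epsilon$, and for small $a$,
$$
\|M_\epsilon^{-1}\|\le2/\epsilon,\qquad 0<\epsilon\le1. \tag{4.7}
$$
We also use the resolvent identity
$$
G_q^\epsilon-G=\frac{i\epsilon}{1-i\epsilon}\,G_q^\epsilon\,q\,G. \tag{4.8}
$$

The operators $G_q^\epsilon$ are uniformly bounded from $L^2$ to $H^2$, and $H^2\subset L^t$ for some finite $t>2d/(d-2)$. Since $t/(t-2)<d/2$, Hölder's inequality and (4.3) give $\|\mu^{1/2}G_q^\epsilon\|_{L^2\to L^2}\to0$, uniformly in $\epsilon$.

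By (4.8), $\|T_\epsilon-T_0\|=o(1)\,\epsilon$, so $\|M_\epsilon-M_0\|\le2\epsilon$ for small $a$. From $M_\epsilon^{-1}=\big(I-M_\epsilon^{-1}(M_\epsilon-M_0)\big)M_0^{-1}$ and (4.7), we get
$$
\|M_\epsilon^{-1}w\|\le5\|M_0^{-1}w\|\qquad\text{for all }w. \tag{4.9}
$$

Next, (4.8) and interior estimates near $0$ give $\|(b_\epsilon-b_0)F\|\le C\epsilon\|\mu\|_{L^1}^{1/2}\|F\|$. Write
$$
b_\epsilon F=\beta(F)e+c_\epsilon F,\qquad c_\epsilon:=b^\perp+(b_\epsilon-b_0).
$$
Apply (4.9) to the first term of $c_\epsilon$ and (4.7) to the second. This yields
$$
|\beta(F)|+\|c_\epsilon F\|+\|M_\epsilon^{-1}c_\epsilon F\|\le C\|\mu\|^{1/2}_{L^1}\|F\|.
$$
Since $M_\epsilon$ is symmetric for the bilinear pairing, the right side of (4.5) equals
$$
\beta(F)\beta(F')\langle e,M_\epsilon^{-1}e\rangle+O\big(a^{d-2}\|F\|\|F'\|\big).
$$
By (4.9), $|\langle e,M_\epsilon^{-1}e\rangle|\le5/|\eta|$. Now (4.6) and (4.1) give (1.4) for small $a$. ∎

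## 5. Appendix: proofs of auxiliary results

### 5.1. Proof of Lemma 4.1

This is the usual duality proof of Runge approximation. Let $\chi$ be smooth, vanish near $Z$, and equal $1$ near $\overline O$. Then $s:=-(\Delta+q)(\chi h)\in C_c^\infty(A)$, and $h=Gs$ on $O$.

Suppose that a real $F\in H^1(O)^*$ annihilates all the $h_\ell$. The function $GF$ is analytic near $0$, and all its derivatives vanish at $0$. It solves the homogeneous equation in the connected set $A$, so it vanishes in $A$. Hence $\langle F,h\rangle=\int s\,GF=0$. The Hahn–Banach theorem concludes the proof. ∎

### 5.2. Proof of Lemma 4.2

Let $\phi\ge0$ be smooth, supported in the unit ball, and positive at $0$. For a unit vector $\mathbf e$ and small $b>0$, put
$$
\mathsf s_0(y):=\sum_{j=0}^{L+2}(-1)^j\binom{L+2}{j}\,b^{-d}\phi\Big(\frac{y-j\mathbf e}b\Big).
$$
This is a finite difference of order $L+2$, so (i) holds.

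On the support of the $j$th bump, its own contribution to $\Psi_0:=\Phi*\mathsf s_0$ has sign $(-1)^j$ and size at least $cb^{2-d}$. The other bumps contribute $O(1)$. So for small $b$, property (ii) holds with $\varphi=0$ and $B_+$ a small ball about $0$.

To make the eigenvalue simple we use first-order splitting, as in the genericity arguments of [21]. Here the perturbation must also preserve the exterior field. Take $0\le\varphi_1\in C_c^\infty(B_+)$, not identically zero, and let $\varphi=t\varphi_1$. Then
$$
\Psi_t=\Psi_0+t\varphi_1,\qquad\mathsf m_t=(\mathsf s_0-t\Delta\varphi_1)/\Psi_t,
$$
and (ii) persists for small $t$.

The weight changes only in $B_+$, where it is bounded below. So $\mathsf T_t$ is an analytic family of compact self-adjoint operators. It always has the eigenvalue $1$, with eigenvector $\mathsf m_t^{1/2}\Psi_t$.

The real eigenvectors of $\mathsf T_0$ for the eigenvalue $1$ are the functions $\mathsf m_0^{1/2}u$ with $u=\Phi*(\mathsf m_0u)$. Such a $u$ solves $(\Delta+\mathsf m_0)u=0$ in $\mathbb R^d$. On this eigenspace the quadratic form of $\partial_t\mathsf T_t|_{t=0}$ is $\int\dot{\mathsf m}\,u^2$, where
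$$
\dot{\mathsf m}=-\Psi_0^{-1}(\Delta+\mathsf m_0)\varphi_1.
$$
In $B_+$ put $\xi:=u/\Psi_0$. Then $\operatorname{div}(\Psi_0^2\nabla\xi)=0$, and so $(\Delta+\mathsf m_0)(\Psi_0\xi^2)=2\Psi_0|\nabla\xi|^2$. Integration by parts gives
$$
\int\dot{\mathsf m}\,u^2=-2\int\varphi_1\Psi_0|\nabla\xi|^2\le0.
$$
Equality forces $u=c\Psi_0$ on an open set, and hence everywhere. The form is thus semidefinite with a one-dimensional kernel.

By Rellich's perturbation theorem [15, Chapters II and VII], the eigenvalues of this form are the derivatives at $t=0$ of the branches issuing from $1$. All these branches but one therefore leave $1$. This proves (iii) for small $t\ne0$. ∎

### 5.3. Proof of Corollary 1.3

Write $S=e^{iB}$ with $B=\arg S$. The operator $B$ is compact, self-adjoint and symmetric, hence real. By truncating $B$ we may assume that $S=I$ outside a finite block of degrees $\ell\le N$.

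Take $\Omega=B(0,R_1)$ and $q_0\equiv\omega^2$. On the block, let $H$ and $H'$ be the diagonal matrices with entries $H_\ell(R_1)$ and $H_\ell'(R_1)$. As $R_1\to\infty$,
$$
(H')^{-1}\overline{H'}=e^{-2i\omega R_1}U+O(1/R_1)
$$
with a fixed diagonal unitary $U$. The polynomial $\det(zU+S)$ is nonzero. So we can choose $R_1$ such that $\overline{H'}+H'S$ is invertible and $q_0$ is regular.

Define $\Lambda:=(\overline H+HS)(\overline{H'}+H'S)^{-1}$ on the block and $\Lambda:=\Lambda_0$ on its complement. Since $S\overline S=I$, the waves with $\beta=S\alpha$ form a space invariant under conjugation, so $\Lambda$ is real. Since $S$ is unitary, these waves have zero flux, so $\Lambda$ is self-adjoint. Thus $\Lambda\in\Lambda_0+\mathcal K$.

It remains to check that the scattering matrix depends continuously on the NtD map. Let $\mathcal T$ be the outgoing exterior Dirichlet-to-Neumann map. The trace of the scattered wave solves
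$$
(I-\Lambda\mathcal T)u^s=\Lambda\partial_ru^i-u^i.
$$
For $\Lambda\in\Lambda_0+\mathcal K$, the operator on the left is $2I$ plus a compact operator. It is injective, because $\Lambda$ is self-adjoint and $\operatorname{Im}\langle\mathcal Tv,\bar v\rangle>0$ for $v\ne0$. Its inverse is therefore norm continuous in $\Lambda$.

The map from $\alpha$ to the Cauchy data of $u^i$ is bounded, and so is the map $u^s\mapsto\beta-\alpha$. Theorem 1.2(1) now gives the corollary. ∎

### 5.4. Proof of Proposition 1.5

Condition (c) follows from interior estimates. Suppose that $\Lambda=\Lambda_q$ with $q\in L^{d/2}(\Omega)$. Put $w:=q-\omega^2$ and $\widehat w(\xi):=\int_\Omega we^{i\xi\cdot x}dx$. By (2.1), for each $H^1$ solution $u$ of $(\Delta+q)u=0$, the integral $\int wu\,e^{i\zeta\cdot x}dx$ has the same value for all $\zeta\in\mathbb C^d$ with $\zeta\cdot\zeta=\omega^2$.

We use the following known result ([17]; see also [5, 10]). For $\theta\in\mathbb C^d$ with $\theta\cdot\theta=0$ and $|\theta|$ large, there is an $H^1$ solution $u=e^{i\theta\cdot x}(1+\rho_\theta)$. The remainder $\rho_\theta$ is bounded in $L^{2d/(d-2)}(\Omega)$ and tends to $0$ in $L^2(\Omega)$ as $|\theta|\to\infty$.

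Take orthonormal vectors $\mathbf e,\mathbf e',\mathbf e''$ and a real $t\ne0$. Put
$$
b:=\frac{t^2-\omega^2}{2t},\qquad\theta:=b\,\mathbf e+\tau\mathbf e'+i\sqrt{b^2+\tau^2}\,\mathbf e''.
$$
Both $\zeta=t\mathbf e-\theta$ and $\zeta=-\omega^2t^{-1}\mathbf e-\theta$ satisfy $\zeta\cdot\zeta=\omega^2$. Letting $\tau\to\infty$ gives
$$
\widehat w(t\mathbf e)=\widehat w(-\omega^2t^{-1}\mathbf e).
$$
This identity extends to complex $t\ne0$. Hence the entire function $t\mapsto\widehat w(t\mathbf e)$ is bounded, and so it is constant. By the Riemann–Lebesgue lemma it is zero.

Thus $w=0$ and $\Lambda=\Lambda_0$. This is a contradiction, since $u_0^f(0)\neq0$ for some $f$. ∎
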